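\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\title{Leaving the outcome scale unspecified at no cost: Chernoff--Savage and Hodges--Lehmann theorems for cumulative probability models and difference-in-differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Difference-in-differences (DID) and analysis of covariance (ANCOVA) require a choice of outcome scale. Cumulative probability models (CPMs) avoid the choice by estimating a transformation, but they require a link function, and their efficiency theory assumes that the model is correct. We determine their worst-case efficiency without assuming the model. Suppose that groups are randomized and that treatment shifts the outcome on some unknown scale. We prove that the permutation score test from a probit CPM is asymptotically at least as powerful as DID, ANCOVA, and the semi-parametric efficient estimator of the mean effect, even when these are given the correct scale. This holds for every distribution with finite variance and Fisher information, and with $o(n)$ regression terms. For the logit link the sharp efficiency bound is $0.4775\ldots$, in place of the classical $0.864$. For the covariate-adjusted Mann--Whitney statistic it is zero. For non-randomized designs, we construct one weighting of estimated quantile effects that dominates the trimmed average effect on every scale at once.
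\end{abstract}

\section{Introduction}

A difference-in-differences (DID) analysis compares changes in means, so it depends on the scale on which the outcome is measured. The scale matters first for identification. Parallel trends holds on every scale essentially only when groups are as good as randomized, when the untreated distribution is stable over time, or in a mixture of these cases.\cite{RS} Several methods reduce or remove this dependence.\cite{AI,FV,Ryu} The scale also matters for precision. Even in a randomized study, an analysis of a skewed outcome on a poor scale can lose most of its power.

Thome \textit{et al.}\cite{Thome} proposed basing DID on a cumulative probability model (CPM).\cite{Liu} The outcome is modeled as an unknown increasing function of a latent linear model whose error distribution is set by a link function. Their simulations suggest that little is lost by estimating the transformation, and they list the choice of link as a limitation. Efficiency theory for such models takes the model to be correct.\cite{ZL,Li,HB} This leaves a basic question open. If the link, the linear predictor, and the constant latent variance may all be wrong, how much can a CPM lose to an analyst who knows the right scale?

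Without covariates the answer is classical. The probit and logit CPM score tests are then asymptotically the normal scores and Wilcoxon tests. Relative to the $t$-test, the first has efficiency at least $1$ (Chernoff and Savage\cite{CS}) and the second at least $0.864$ (Hodges and Lehmann\cite{HL}). These tests use only ranks, so the bounds hold on every scale simultaneously.

Adjusting for a baseline outcome or other covariates is harder, because regression residuals depend on the scale. One can rank least squares residuals,\cite{Ros} and Ghosh \textit{et al.}\cite{Ghosh} proved the bound $0.864$ for that procedure, but the correct scale must be supplied. Chen and Loh\cite{CL} showed that a Box--Cox transformed $t$-test has efficiency at least $1$ relative to the untransformed test, and Chen\cite{Chen} extended this to other parametric families. These are the closest precedents we know for a guarantee obtained by estimating a transformation. Covariate-adjusted Mann--Whitney tests are scale free and improve on the unadjusted test,\cite{Verm,Lou} but we show that they can be arbitrarily worse than analysis of covariance (ANCOVA). Permutation tests of score residuals are valid under misspecification,\cite{Gail,WBD} but validity alone says nothing about power.

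In this paper we answer the question for both standard links. In a randomized design, the probit CPM never loses (Theorem \ref{t:probit}). With a flexible term for the baseline outcome, this one rank test dominates DID, ANCOVA, and the efficient estimator of the mean effect on every scale (Corollary \ref{c:did}). The logit CPM, or proportional odds model, can lose slightly more than half of the sample, and we find the exact constant (Theorem \ref{t:logit}). Both results concern the unrestricted maximum likelihood fit, with no bounds on the outcome. We then extend the principle to non-randomized DID (Theorem \ref{t:general}). To our knowledge, no scale-free test was previously known to have such a guarantee with general covariates.

Section \ref{s:est} defines the effects and the benchmarks, and Section \ref{s:ass} gives the assumptions. Section \ref{s:inf} describes the test and states the main theorems. Section \ref{s:comp} compares it with other procedures, Section \ref{s:app} treats non-randomized DID, and Section \ref{s:disc} is a discussion. Proofs are in the Supplementary Material.

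\section{Estimands}\label{s:est}

There are two groups and two periods. For each of $n$ subjects we observe a group indicator $D$, a continuous post-treatment outcome $Y$, and baseline information $X$, which may include the pre-treatment outcome $Y^{\rm pre}$. The potential outcomes are $Y(0)$ and $Y(1)$, and $Y=Y(D)$.

A \emph{scale} is a continuous, strictly increasing map $g$ from the outcome space onto $\mathbb R$. The average treatment effect among the treated (ATT) on that scale is $\E[g\{Y(1)\}-g\{Y(0)\}\mid D=1]$. We write $Z=g\{Y(0)\}$, and we compare tests when the effect is a shift of size $\theta/\sqrt n$ on some scale $g$.

Our benchmark is an analyst who knows $g$. In a randomized design with $P(D=1)=\pi$, the usual estimators of the ATT on that scale have asymptotic variance $\sigma^2/\{n\pi(1-\pi)\}$, where
\begin{equation}\label{e:sigma}
\sigma^2=\E\{Z-v(X)\}^2
\end{equation}
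for some function $v$. For DID, $v$ is $g(Y^{\rm pre})$ plus the mean change over time. For ANCOVA, $v$ is the best linear predictor of $Z$. For a semi-parametric efficient estimator, $v(X)=\E[Z\mid X]$.\cite{Hahn}

Fix a nominal level, let $z^*$ be the corresponding upper standard normal quantile, and put
\[
\beta(e)=\Phi\left(\theta\sqrt{e\,\pi(1-\pi)}\,/\sigma-z^*\right).
\]
The one-sided benchmark test has limiting power $\beta(1)$. A test has \emph{efficiency at least $e$} if the lower limit of its power is at least $\beta(e)$ for every $\theta>0$. It has \emph{efficiency $e$} if its power converges to $\beta(e)$. This is Pitman efficiency, the limiting ratio of the sample sizes needed for equal power.

\section{Assumptions}\label{s:ass}

The following assumptions are used in Sections \ref{s:inf} and \ref{s:comp}. For vectors in $\mathbb R^n$, write $\ip{a}{b}=n^{-1}\sum_i a_ib_i$ and $\|a\|_n^2=\ip aa$.

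\begin{assumption}[\textbf{Randomization}]\label{a:rand}
The pairs $(Y_i(0),X_i)$ are independent and identically distributed. Independently of them, the $D_i$ are independent Bernoulli$(\pi)$ variables, with $0<\pi<1$.
\end{assumption}

\begin{assumption}[\textbf{Latent Shift}]\label{a:shift}
For some scale $g$, $g\{Y_i(1)\}=g\{Y_i(0)\}+\theta/\sqrt n$.
\end{assumption}

\begin{assumption}[\textbf{Finite Variance and Information}]\label{a:info}
$\E Z^2<\infty$. Given $X=x$, $Z$ has a density $p(z\mid x)$ that is absolutely continuous in $z$. The score $\xi(z,x)=-\partial_z\log p(z\mid x)$ satisfies $I=\E\,\xi(Z,X)^2<\infty$.
\end{assumption}

\begin{assumption}[\textbf{Covariate Space}]\label{a:cov}
The linear predictor ranges over a subspace $V_n\subset\mathbb R^n$ that is determined by $X_1,\dots,X_n$, contains the constants, and has dimension $o(n)$. The function $v$ in (\ref{e:sigma}) is square integrable, and $\min_{m\in V_n}\|v(X)-m\|_n\to0$ in probability.
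\end{assumption}

Assumption \ref{a:rand} describes the basic design in which parallel trends holds on every scale. It is dropped in Section \ref{s:app}. Assumption \ref{a:shift} is the form of treatment effect in the model of Thome \textit{et al.}, and it is used only to calculate power. Assumption \ref{a:info} is the usual regularity condition for Pitman efficiency. Assumption \ref{a:cov} says that the CPM is offered the covariate terms that the benchmark uses. It holds automatically if both use the same fixed, square integrable regressors.

We do not assume that any transformation of the outcome follows a linear model. The conditional distribution of $Z$ may change with $x$ in location, spread, and shape. We write $p$ and $F$ for the marginal density and distribution function of $Z$.

\section{Estimation and Inference}\label{s:inf}

\subsection{Estimation}

Let $F_\varepsilon$ be the standard normal (probit) or standard logistic (logit) distribution function, with density $f$. Put $\psi=-f'/f$, so that $\psi(r)=r$ for the probit and $\psi(r)=\tanh(r/2)$ for the logit. Label the subjects so that $Y_1<\dots<Y_n$. We fit the CPM without the treatment term by maximizing the non-parametric log-likelihood\cite{Liu}
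\begin{equation}\label{e:lik}
\sum_{k=1}^n\log\left\{F_\varepsilon(\alpha_k-m_k)-F_\varepsilon(\alpha_{k-1}-m_k)\right\}
\end{equation}
over $m\in V_n$ and $-\infty=\alpha_0<\alpha_1<\dots<\alpha_n=\infty$. If the data are separated, the maximum may not be attained. In that case only, we subtract $\|m\|_n^2/2$ from (\ref{e:lik}), which ensures that a maximizer exists. The score residual of subject $k$ is
\begin{equation}\label{e:res}
\hat s_k=\E\left[\psi(\varepsilon)\mid \hat\alpha_{k-1}-\hat m_k<\varepsilon<\hat\alpha_k-\hat m_k\right],\qquad \varepsilon\sim F_\varepsilon .
\end{equation}
For the logit link this is the probability-scale residual of Li and Shepherd.\cite{LS}

\subsection{Inference}

The score for adding treatment to the model is $\sum_kD_k\hat s_k$. Let $s_k$ be $\hat s_k$ capped at $\pm n^{1/3}$. The \emph{CPM test} rejects when $\sum_kD_ks_k$ is large relative to its distribution over permutations of the $D_k$. The model is fitted once, and the test uses $Y$ only through its ranks. When $\theta=0$, the $D_k$ are independent of the residuals, so the test has at most its nominal level for every $n$.

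\begin{theorem}[\textbf{Probit Link}]\label{t:probit}
Under Assumptions \ref{a:rand}--\ref{a:cov}, the probit CPM test has efficiency at least $1$. The lower limit of its power is strictly greater than $\beta(1)$ for every $\theta>0$ unless
\begin{equation}\label{e:tweedie}
\E\left[\{Z-v(X)\}\,1\{Z>z\}\right]=\sigma^2p(z)\quad\text{for almost every }z .
\end{equation}
The efficiency is exactly $1$ if $Z$ given $X$ is normal with mean $v(X)$ and variance $\sigma^2$.
\end{theorem}

Condition (\ref{e:tweedie}) is the integrated form of Tweedie's formula for normal errors. Without covariates it says that $Z$ is normal, and Theorem \ref{t:probit} reduces to the Chernoff--Savage theorem.

\begin{theorem}[\textbf{Logit Link}]\label{t:logit}
Let $x_0=0.7717\ldots$ be the positive solution of $x\tanh x=1/2$, and let
\[
e^*=\frac1{4\sinh^4x_0}=0.4775\ldots.
\]
Under Assumptions \ref{a:rand}--\ref{a:cov}, the logit CPM test has efficiency at least $e^*$. The constant is sharp. For every $\delta>0$ there is a distribution satisfying the assumptions, with one covariate entered linearly, at which its efficiency relative to ANCOVA is below $e^*+\delta$.
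\end{theorem}

The cap is never active for the logit link. For the probit link it only supplies a Lindeberg condition, and in ordinary regression models it can be omitted.

\begin{proposition}\label{p:cap}
Let $V_n$ be spanned by the constant and a fixed, square integrable vector $X$. Suppose that, for each $\gamma\ne0$, the support of $(Z,X)$ contains points $(z,x)$ and $(z',x')$ with $z<z'$ and $\gamma^Tx>\gamma^Tx'$. Then Theorem \ref{t:probit} holds with $s_k=\hat s_k$.
\end{proposition}

We outline the reason for Theorem \ref{t:probit}. Let $\Lambda(z)=n^{-1}\sum_k\hat s_k1\{Z_k>z\}$. The score equations for the intercepts force the fitted transformation to have slope about $p/\Lambda$, whether or not the model is correct. The drift of the test is the average slope, $\int p^2/\Lambda$. The remaining score equations give $\int\Lambda\le\sigma$. The Cauchy--Schwarz inequality then gives $\int p^2/\Lambda\ge1/\sigma$. This last step is the device of Gastwirth and Wolff,\cite{GW} who treated the case without covariates, where $\Lambda$ is known explicitly. The proof makes the outline rigorous without requiring the fitted model to converge.

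\section{Efficiency Comparisons}\label{s:comp}

\subsection{Comparison with DID and efficient estimators of the ATT}

DID on the scale $g$ adjusts for $g(Y^{\rm pre})$, which is unknown to us. It is enough to enter the baseline outcome flexibly.

\begin{corollary}\label{c:did}
Sort the subjects by $Y^{\rm pre}$ into $K_n$ consecutive groups whose sizes differ by at most one, where $K_n\to\infty$ and $K_n=o(n)$. Let $V_n$ be spanned by the group indicators. Under Assumptions \ref{a:rand}--\ref{a:info}, the probit CPM test has efficiency at least $1$ relative to the semi-parametric efficient estimator of the effect on the scale $g$ that adjusts for $Y^{\rm pre}$. It therefore also has efficiency at least $1$ relative to DID and ANCOVA on that scale.
\end{corollary}

This test depends only on the ranks within each period, and no smoothness of the regression function is needed. There is no conflict with the efficiency bound for the mean effect. That bound applies to estimators that remain regular for all treatment effects, whereas we compare power against shifts.

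\subsection{Comparison with Mann--Whitney statistics}

A natural scale-free alternative is to test the Mann--Whitney treatment effect. Under the null hypothesis, its optimally adjusted estimator\cite{Verm} has influence function proportional to $(D-\pi)\{F(Z)-\E[F(Z)\mid X]\}$. Its efficiency is therefore $\sigma^2\{\E\,p(Z)\}^2/\E\Var\{F(Z)\mid X\}$.

\begin{proposition}\label{p:mw}
The infimum of this efficiency relative to ANCOVA is zero, even over linear models with independent, identically distributed errors.
\end{proposition}

Table \ref{tab} collects the bounds. The logit CPM and the Mann--Whitney statistic are equivalent without covariates, but not with them.

\begin{table}[ht]
\centering
\caption{Sharp lower bounds on efficiency relative to least squares on the correct scale.}\label{tab}
\begin{tabular}{lcc}
\hline
Test & No covariates\cite{CS,HL} & With covariates\\
\hline
Probit CPM & 1 & 1\\
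Logit CPM & 0.864 & $0.4775\ldots$\\
Mann--Whitney & 0.864 & 0\\
\hline
\end{tabular}
\end{table}

\section{Application to Non-randomized Designs}\label{s:app}

We now drop Assumptions \ref{a:rand}, \ref{a:info}, and \ref{a:cov}. Without randomization, some further assumption is needed to identify the counterfactual distribution, and we let the analyst choose it. Let $Q$ be the quantile function of $Y(0)$ in the treated group, assumed continuous and strictly increasing on $[a,b]\subset(0,1)$. Let $\hat Q_1$ be the sample quantile function of that group's post-treatment outcomes. Let $\hat Q_0$ be an estimator of $Q$ that does not use those outcomes. The process $T_n=\sqrt n(\hat Q_1-\hat Q_0)$ estimates the scaled quantile treatment effects among the treated. For a kernel $K$, write $K[\mu,\mu']=\iint K\,d\mu\,d\mu'$.

\begin{assumption}[\textbf{Gaussian Limit}]\label{a:gauss}
When $\theta=0$, $\sup_{[a,b]}|\hat Q_1-Q|=O_P(n^{-1/2})$, and $T_n$ converges weakly in $\ell^\infty[a,b]$ to a centered Gaussian process $\mathbb G$ with continuous paths. Its covariance kernel $K$ satisfies $K[\mu,\mu]>0$ for every probability measure $\mu$ on $[a,b]$. A positive semi-definite estimator $\hat K$ is available with $\sup|\hat K-K|\to0$ in probability, for each $\theta$.
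\end{assumption}

Gaussian limits are standard in this literature, for example for changes-in-changes,\cite{AI} copula restrictions,\cite{CLO} and parallel trends after a link transformation.\cite{FV} The positivity condition holds for independent cross-sections when the outcome density is positive and continuous, because the sample quantiles $\hat Q_1(u)$ are positively correlated.

Let $\nu_n$ be a non-random probability measure with masses $\nu_j>0$ at finitely many points $u_j\in[a,b]$, and suppose that $\nu_n\to\nu$ weakly. The grid may be fixed, or it may be refined at any rate. An analyst who knows $g$ can use $\int\{g(\hat Q_1)-g(\hat Q_0)\}\,d\nu_n$. For uniform $\nu$, this estimates the trimmed ATT on the scale $g$. Suppose that $g'$ is continuous and positive, and put $\dot g(u)=g'\{Q(u)\}$. By the delta method, this analyst's test has limiting power $\Phi(\theta/\sigma_g-z^*)$, where $\sigma_g^2=K[\dot g\nu,\dot g\nu]$.

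Our test does not use $g$. Let $\hat w$ maximize $\sum_j\nu_j\log w_j-\frac12\sum_{j,k}w_jw_k\hat K(u_j,u_k)$ over positive vectors. Equivalently,
\begin{equation}\label{e:scaling}
\hat w_j\sum_k\hat K(u_j,u_k)\,\hat w_k=\nu_j\quad\text{for all }j .
\end{equation}
Reject when $\sum_j\hat w_jT_n(u_j)>z^*$.

\begin{theorem}[\textbf{General DID Designs}]\label{t:general}
Under Assumption \ref{a:gauss}, this test has asymptotically the nominal level. If Assumption \ref{a:shift} holds for any scale $g$ with a continuous, positive derivative, then the lower limit of its power is at least $\Phi(\theta/\sigma_g-z^*)$ for every $\theta>0$.

For a fixed grid on which $K$ is nonsingular, it is the only such test. That is, any test of the limiting Gaussian vector with this level and this power for every $g$ agrees with it almost everywhere.
\end{theorem}

A smooth change in the recorded scale rescales $T_n$ and $\hat w$ in opposite ways, so it leaves the statistic unchanged to first order. The system (\ref{e:scaling}) is a symmetric matrix scaling problem.\cite{MO} It also defines risk parity portfolios, and the finite-dimensional inequality in our proof is a rescaled form of the variance bound for those portfolios.\cite{MRT} The new point here is that the rescaling corresponds to a change of outcome scale.

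\section{Discussion}\label{s:disc}

In a randomized design, estimating the transformation with a probit CPM has no first-order cost in power relative to least squares on the correct scale. Apart from the case (\ref{e:tweedie}), it gives a strict gain. The guarantee does not need the link or the regression to be right. It gives a reason to choose the probit as the default link for continuous outcomes, although the logit can be more powerful for particular distributions. Inverting the test on any chosen scale gives a confidence set for a constant effect that is valid in finite samples, and the power bounds become bounds on its probability of covering false values.

The results have limits. The power comparisons are asymptotic, and they concern effects that are constant on some scale. Outcomes are assumed to have no ties. Theorems \ref{t:probit} and \ref{t:logit} do not make the interaction coefficient of a misspecified CPM valid in a non-randomized study. Theorem \ref{t:general} covers such studies, but it compares procedures that share one estimator of the counterfactual distribution, and it excludes the extreme quantiles. Extensions to untrimmed effects in those designs, and to discrete outcomes, are left for future work.

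\clearpage
\section*{Supplementary Material}

\subsection*{Notation}

The CPM test uses only ranks, so we may take $g$ to be the identity. Except when calculating power, we take $\theta=0$ and regard $(Z_i,X_i)$ as one infinite sequence. Let $P_n$ be the empirical measure, $F_n$ the empirical distribution function of $Z$, and $\Pi_n$ the orthogonal projection onto $V_n$.

Let $\bar P_n$ denote expectation when $i$ is uniform on $\{1,\dots,n\}$ and $Z$ is drawn afresh from $p(\cdot\mid X_i)$. Under $\bar P_n$, $Z$ has density $\bar p_n=n^{-1}\sum_ip(\cdot\mid X_i)$ and distribution function $\bar F_n$. By the strong law and monotonicity, $F_n$ and $\bar F_n$ both converge uniformly to $F$ almost surely.

With subjects labeled so that $Z_1<\dots<Z_n$, define
\[
r_k=\psi^{-1}(\hat s_k),\qquad h_k=r_k+\hat m_k,\qquad \Lambda_n(z)=\frac1n\sum_k\hat s_k1\{Z_k>z\}.
\]
Since $\psi$ is strictly increasing, (\ref{e:res}) gives $\hat\alpha_{k-1}<h_k<\hat\alpha_k$. In particular, $h_k$ increases with $k$.

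\subsection*{Preliminary lemmas}

\begin{lemma}\label{l:score}
For either link and every sample without ties:
\begin{itemize}
\item[(a)] $\sum_k\hat s_k=0$, $\Lambda_n\ge0$, and $\|\Pi_n\hat s\|_n^2\le2n^{-1}\log n$;
\item[(b)] $n^{-1}\sum_kr_k\psi(r_k)\le1$ and $\|\hat s\|_n\le1$;
\item[(c)] $h_l-h_j\ge n^{-1}\sum_{j<k<l}\{\Lambda_n(Z_k)+n^{-1/2}\}^{-1}$ whenever $j<l$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a_k=\hat\alpha_{k-1}-\hat m_k$ and $b_k=\hat\alpha_k-\hat m_k$. Let $q_k$ be the density $f$ conditioned on $(a_k,b_k)$, with value zero at an infinite endpoint. Since $q_k'=-\psi q_k$, we have $\hat s_k=q_k(a_k)-q_k(b_k)$.

The score equation for $\alpha_k$ is $q_k(b_k)=q_{k+1}(a_{k+1})$. Call this positive number $\lambda_k$, and set $\lambda_0=\lambda_n=0$. Then $\hat s_k=\lambda_{k-1}-\lambda_k$. Hence $\sum_k\hat s_k=0$ and $n\Lambda_n(Z_k)=\lambda_k$, so $\Lambda_n\ge0$.

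The score equation for $m$ is $\Pi_n\hat s=0$ without the penalty and $\Pi_n\hat s=\hat m/n$ with it. The log-likelihood is never positive, and its maximum over $\alpha$ at $m=0$ is $-n\log n$. So $\|\hat m\|_n^2\le2n\log n$ in the penalized case. This proves (a), and it shows that $\ip{\hat s}{\hat m}\ge0$ in both cases.

Integration by parts gives $\int r\psi(r)q_k(r)\,dr=1+a_k\lambda_{k-1}-b_k\lambda_k$. On summing, the intercepts telescope:
\begin{equation}\label{e:scale}
\sum_k\int r\psi(r)q_k(r)\,dr=n-\sum_k\hat m_k\hat s_k\le n .
\end{equation}
The function $s\mapsto s\psi^{-1}(s)$ equals $s^2$ or $2s\operatorname{artanh}s$, and both are convex. Jensen's inequality gives the first part of (b). The second part is the same statement for the probit, and it is trivial for the logit.

Finally, $\sup q_k\le\lambda_k+\int|\psi|q_k\le\lambda_k+\sqrt n$, where we use (\ref{e:scale}) for the probit and $|\psi|\le1$ for the logit. Since $q_k$ integrates to one, $\hat\alpha_k-\hat\alpha_{k-1}\ge(\lambda_k+\sqrt n)^{-1}$. Summing over $j<k<l$ and using $h_l-h_j\ge\hat\alpha_{l-1}-\hat\alpha_j$ gives (c).
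\end{proof}

\begin{lemma}\label{l:lln}
Let $\chi$ be bounded, continuous, and nondecreasing, and let $\E|w(Z,X)|<\infty$. Then
\[
\sup_{h,m}\left|(P_n-\bar P_n)\left[\chi\{h(Z)-m_i\}\,w(Z,X_i)\right]\right|\to0
\]
in probability. The supremum is over all nondecreasing $h$ and all $m\in V_n$.
\end{lemma}

\begin{proof}
By splitting and truncating $w$, we may assume that $0\le w\le1$. Since $\chi(t)=\chi(-\infty)+\int1\{t>c\}\,d\chi(c)$, it suffices to treat the indicators $1\{h(Z)>m_i\}$.

Partition $\mathbb R$ into $N$ intervals $J_j=(z_{j-1},z_j]$, and put $h(\pm\infty)=\pm\infty$. On $J_j$, the indicator lies between $1\{h(z_{j-1})>m_i\}$ and $1\{h(z_j)>m_i\}$. For each $i$ these two bounds differ for only one $j$. The $\bar P_n$-expectation of the gap is therefore at most $n^{-1}\sum_i\max_jP(Z\in J_j\mid X_i)$. Because the conditional distributions are continuous, the mean of this quantity can be made arbitrarily small by the choice of partition.

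Each bound is a sum of $N$ terms $1\{Z\in J_j\}1\{i\in A\}$, with $A$ of the form $\{i:m_i<c\}$. Condition on $X_1,\dots,X_n$, and let $d=\dim V_n$. These sets $A$ form a class of Vapnik--Chervonenkis dimension at most $d$. By Sauer's lemma there are at most $(en/d)^d=e^{o(n)}$ of them. Hoeffding's inequality and a union bound give uniform convergence for the bounds, and the result follows.
\end{proof}

We use Lemma \ref{l:lln} for only countably many pairs $(\chi,w)$. Every subsequence therefore has a further subsequence along which these limits, and the limit in Assumption \ref{a:cov}, hold almost surely. To bound the lower limit of the power, it suffices to work along such a subsequence. We do so from now on, at a sample point where these limits and the relevant strong laws hold. Thus $o(1)$ denotes an ordinary limit.

By Lemma \ref{l:score}(a) and Assumption \ref{a:cov}, $\ip{\hat s}{v(X)}\to0$. Hence
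\begin{equation}\label{e:area}
\int\Lambda_n(z)\,dz=\ip{\hat s}{Z}=\ip{\hat s}{Z-v(X)}+o(1)\le\sigma\|\hat s\|_n+o(1).
\end{equation}

\begin{lemma}\label{l:main}
Let $M$ be a positive integer, and put $\chi_M(r)=M\tanh(r/M)$ and $\mu_{n,M}=n^{-1}\sum_k\sech(r_k/M)$. For every continuous, compactly supported $b\ge0$,
\[
\ip{\chi_M(r)}{\xi}\ \ge\ 2\int bp-\int b^2\Lambda_n-2\|b\|_\infty(1-\mu_{n,M})-o(1).
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and let $\omega_n=1/(\Lambda_n+\epsilon)$ and $W_n(z)=\int_{-\infty}^z\omega_n\bar p_n$. The total variation of $\Lambda_n$ is at most $\|\hat s\|_n\le1$. So $\omega_n$ is bounded by $1/\epsilon$ and has variation at most $1/\epsilon^2$. By integration by parts, $\int_J\omega_n\,d(F_n-\bar F_n)\to0$ uniformly over intervals $J$. Lemma \ref{l:score}(c) now gives numbers $\delta_n\to0$ with
\begin{equation}\label{e:slope}
h_l-h_j\ge W_n(Z_l)-W_n(Z_j)-\delta_n\qquad(j\le l).
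\end{equation}

Let $d_k=\max_{j\le k}\{h_j-W_n(Z_j)\}$. Define $\tilde h$ as $W_n$ plus the linear interpolation of the points $(Z_k,d_k)$, with the interpolation held constant outside $[Z_1,Z_n]$. Then $\tilde h$ is absolutely continuous and $\tilde h'\ge\omega_n\bar p_n$. By (\ref{e:slope}), $|\tilde h(Z_k)-h_k|\le\delta_n$.

Put $\tilde r=\tilde h(Z)-\hat m_i$. The functions $\chi_M$ and $\sech(\cdot/M)$ are Lipschitz. The first is bounded and increasing, and the second is a difference of bounded nondecreasing functions. Lemma \ref{l:lln} therefore gives
\[
\ip{\chi_M(r)}{\xi}=\bar P_n[\chi_M(\tilde r)\xi]+o(1),\qquad \mu_{n,M}=\bar P_n\sech(\tilde r/M)+o(1).
\]
For each $i$, $\partial_zp(z\mid X_i)$ is integrable, so $p(z\mid X_i)\to0$ as $|z|\to\infty$. Integrating by parts in $z$, and then using $x^2/y\ge2bx-b^2y$, we obtain
\begin{align*}
\bar P_n[\chi_M(\tilde r)\xi]
&=\bar P_n\left[\sech^2(\tilde r/M)\,\tilde h'(Z)\right]
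\ge\bar P_n\left[\sech^2(\tilde r/M)\,\frac{\bar p_n(Z)}{\Lambda_n(Z)+\epsilon}\right]\\
&\ge2\bar P_n\left[b(Z)\sech(\tilde r/M)\right]-\int b^2(\Lambda_n+\epsilon).
\end{align*}
The expectation on the last line is at least $\int b\,d\bar F_n-\|b\|_\infty\{1-\bar P_n\sech(\tilde r/M)\}$. Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

The next lemma converts such bounds into statements about power. Let $\bar s$ be the mean of the $s_k$, and put
\[
s^\circ=\frac{s-\bar s}{\|s-\bar s\|_n},\qquad \kappa_n=\ip{s^\circ}{\xi}.
\]

\begin{lemma}\label{l:power}
Suppose that, when $\theta=0$, $\max_i|s_i^\circ|=o(\sqrt n)$ almost surely along a subsequence. Fix $\theta>0$. Along a further subsequence, the power of the CPM test converges to
\[
\E\left[L\,\Phi\left(\theta\sqrt{\pi(1-\pi)}\,\kappa-z^*\right)\right],
\]
where $\kappa$ is a limit in distribution of $\kappa_n$ under the null hypothesis, $L>0$, and $\E L=1$.
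\end{lemma}

\begin{proof}
Return to the original labeling of subjects. The test is equivalent to the permutation test based on $S_n=\{n\pi(1-\pi)\}^{-1/2}\sum_i(D_i-\pi)s_i^\circ$. The condition on $s^\circ$ is the hypothesis of the permutation central limit theorem,\cite{Hajek} so the critical value tends to $z^*$.

By Assumption \ref{a:info}, each conditional location family is differentiable in quadratic mean. So is the joint family, by dominated convergence over $X$. The log-likelihood ratio of the alternative to the null is therefore\cite[Theorem 7.2]{vdV}
\[
\theta(\Delta_{1n}+\Delta_{2n})-\tfrac12\theta^2\pi I+o_P(1),\qquad
\Delta_{1n}=\frac1{\sqrt n}\sum_i(D_i-\pi)\xi_i,\quad \Delta_{2n}=\frac\pi{\sqrt n}\sum_i\xi_i .
\]
Condition on all the $(Z_i,X_i)$, and note that $\max_i|\xi_i|=o(\sqrt n)$. By Lindeberg's theorem, $(S_n,\Delta_{1n})$ is asymptotically normal with variances $1$ and $\pi(1-\pi)I$ and covariance $\sqrt{\pi(1-\pi)}\,\kappa_n$.

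Since $|\kappa_n|\le\|\xi\|_n$, the pair $(\kappa_n,\Delta_{2n})$ has a limit in distribution $(\kappa,\Delta_2)$ along a further subsequence, with $\Delta_2\sim N(0,\pi^2I)$. By Le Cam's third lemma,\cite[Theorem 6.6]{vdV} the limiting power is the null expectation of the limiting rejection indicator times the limiting likelihood ratio. Integrating over the conditionally normal pair gives the formula, with $L=\exp(\theta\Delta_2-\theta^2\pi^2I/2)$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:probit}}

Here $r_k=\hat s_k$. Put $A_n=\ip s\xi$. Since $\sech x\ge1-x^2/2$, Lemma \ref{l:score}(b) gives $1-\mu_{n,M}\le1/(2M^2)$. Once the cap exceeds $M$, we have
\[
|s_k-\chi_M(r_k)|\le|r_k-\chi_M(r_k)|\le\min(|r_k|,\,r_k^2/M).
\]
Splitting according to whether $|\xi_k|\le\sqrt M$,
\[
|A_n-\ip{\chi_M(r)}{\xi}|\le M^{-1/2}+\left\|\xi\,1\{|\xi|>\sqrt M\}\right\|_n .
\]
Let $n\to\infty$ and then $M\to\infty$. Lemma \ref{l:main} yields
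\begin{equation}\label{e:var}
A_n\ge2\int bp-\int b^2\Lambda_n-o(1)
\end{equation}
for every continuous, compactly supported $b\ge0$. Letting $b$ increase to the constant $1/\sigma$ gives
\begin{equation}\label{e:const}
A_n\ge\frac2\sigma-\frac1{\sigma^2}\int\Lambda_n-o(1)\ge\frac1\sigma-o(1),
\end{equation}
by (\ref{e:area}).

The sample mean of $\xi$ tends to zero and $|\bar s|\le1$, so $\ip{s-\bar s}{\xi}=A_n+o(1)$. By the Cauchy--Schwarz inequality, $\|s-\bar s\|_n$ is bounded away from zero. The cap then gives $\max_i|s_i^\circ|=O(n^{1/3})$. Also $\|s-\bar s\|_n\le\|\hat s\|_n\le1$, so $\kappa_n\ge A_n-o(1)$. Thus $\liminf\kappa_n\ge1/\sigma$ almost surely, and Lemma \ref{l:power} gives efficiency at least $1$.

For strictness, suppose that $\kappa_n\to1/\sigma$ along some subsequence at our sample point. Then $A_n\to1/\sigma$, and (\ref{e:area}) and (\ref{e:const}) give $\int\Lambda_n\to\sigma$. With $U=\{Z-v(X)\}/\sigma$, this says that $\ip{\hat s}{U}\to1$. Since $\|U\|_n\to1$ and $\|\hat s\|_n\le1$, we get $\|\hat s-U\|_n\to0$. By the Glivenko--Cantelli theorem, $\Lambda_n$ converges uniformly to $\Lambda(z)=\E[U1\{Z>z\}]$. So $\Lambda\ge0$, and $\int\Lambda\le\sigma$ by Fatou's lemma.

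From (\ref{e:var}), $2\int bp-\int b^2\Lambda\le1/\sigma$. By dominated convergence this extends to all bounded measurable $b\ge0$. The constant $b=1/\sigma$ gives a value of at least $1/\sigma$, so it is a maximizer. Perturbing it by small bounded functions gives $\Lambda=\sigma p$ almost everywhere, which is (\ref{e:tweedie}). If (\ref{e:tweedie}) fails, then $\liminf\kappa_n>1/\sigma$ almost surely. Hence $\kappa>1/\sigma$ almost surely in Lemma \ref{l:power}, and every subsequential limit of the power exceeds $\beta(1)$.

In the normal model, $\kappa_n\le\|\xi\|_n\to1/\sigma$, so the efficiency is exactly $1$. \qed

\subsection*{Proof of Proposition \ref{p:cap}}

Absorb the constant into the intercepts, and write $\hat m_k=\gamma_n^TX_k$. We first show that $\gamma_n$ is bounded, for either link. Since $|r|\le1+r\psi(r)$, Lemma \ref{l:score}(b) gives
\begin{equation}\label{e:l1}
n^{-1}\sum_k|r_k|\le2 .
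\end{equation}
Suppose that $|\gamma_n|\to\infty$ and $\gamma_n/|\gamma_n|\to\gamma$ along a subsequence. Take small neighborhoods $B$ and $B'$ of the two support points associated with $\gamma$. For large $n$, any subjects $j$ in $B$ and $l$ in $B'$ satisfy
\[
r_l-r_j=h_l-h_j+\gamma_n^T(X_j-X_l)\ge c|\gamma_n|
\]
for some $c>0$. Both neighborhoods contain a positive limiting fraction of the sample. Averaging over such pairs contradicts (\ref{e:l1}).

It follows that $C_n=\max_k|\hat m_k|=o(\sqrt n)$. Now use the probit link, and put $t=C_n+1$. Suppose that $\hat\alpha_k>t$ for some $k<n$. Then $\hat s_j>1$ for all $j>k$, so $\lambda_k\ge n-k$. The part of $(\hat\alpha_{k-1},\hat\alpha_k)$ above $t$ corresponds to positive arguments of $q_k$, where $q_k\ge q_k(b_k)=\lambda_k$. That part therefore has length at most $1/(n-k)$. Summing, $\hat\alpha_{n-1}\le C_n+2+\log n$.

The mean of a standard normal variable conditioned to exceed $a$ is at most $\max(a,0)+1$. Hence every $\hat s_k$ is at most $2C_n+3+\log n$. The lower bound is symmetric, so $\max_k|\hat s_k|=o(\sqrt n)$. The cap was needed only for this property in the proof of Theorem \ref{t:probit}. \qed

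\subsection*{Proof of Theorem \ref{t:logit}}

\emph{Lower bound.} For $x=|r|/2$, put $t=r\psi(r)=2x\tanh x$. Then
\[
\frac{d\sech x}{dt}=-\frac1{2(\cosh x+x/\sinh x)} .
\]
The function $\cosh x+x/\sinh x$ has derivative $\cosh x\,(\sinh x\cosh x-x)/\sinh^2x>0$. So $\sech x$ is a decreasing convex function of $t$, and $t=1$ at $x=x_0$. Lemma \ref{l:score}(b) and Jensen's inequality give
\[
\mu_{n,2}\ge\sech x_0,\qquad
\|\hat s\|_n^2=1-\frac1n\sum_k\sech^2(r_k/2)\le\tanh^2x_0 .
\]
Apply Lemma \ref{l:main} with $M=2$, for which $\chi_2(r_k)=2\hat s_k$. Let $b$ increase to a constant $c$, and use (\ref{e:area}):
\[
2\ip{\hat s}{\xi}\ge2c\sech x_0-c^2\sigma\tanh x_0-o(1).
\]
Choose $c=\sech x_0/(\sigma\tanh x_0)$. Then $\|\hat s\|_n$ is bounded away from zero, and
\[
\liminf\kappa_n\ge\frac{\sech^2x_0}{2\sigma\tanh^2x_0}=\frac{\sqrt{e^*}}\sigma .
\]
The residuals are bounded, so Lemma \ref{l:power} gives efficiency at least $e^*$.

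\medskip\noindent\emph{A least favorable family.} Let $q$ be a symmetric density that is the square of a smooth, compactly supported function, and that satisfies $\int r\psi(r)q(r)\,dr=1$. Since $2x_0\psi(2x_0)=1$, we can choose $q$ to be concentrated arbitrarily close to the two points $\pm2x_0$. Put $\tau^2=\int\psi^2q$.

Let $p$ be the centered logistic density with scale $2/\tau^2$, and let $\zeta=-p'/p$, so that $|\zeta|<\tau^2/2$. Give $(Z,R)$ the joint density
\[
p(z)\,q(r)\left\{1+\zeta(z)\psi(r)/\tau^2\right\},
\]
and set $X=Z-R$. The marginal densities of $Z$ and $R$ are $p$ and $q$. The score $\xi$ differs from $-q'(R)/q(R)$ by a bounded function, so Assumption \ref{a:info} holds. Let $V_n$ be spanned by $1$ and $X$, and let $v$ be the best linear predictor. Then $\sigma^2\le\E R^2$.

By construction, $\E[\psi(R)\mid Z]=\zeta(Z)$. Consequently
\begin{equation}\label{e:example}
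\E[\psi(R)X]=\E[\zeta(Z)Z]-\E[\psi(R)R]=0,\qquad \E[\psi(R)h(Z)]=\int p\,dh
\end{equation}
for every nondecreasing $h$ with $h(Z)$ integrable.

\medskip\noindent\emph{The limit of the fit.} The support of $(Z,X)$ has an interior point, so the support condition of Proposition \ref{p:cap} holds. The first part of its proof shows that $\gamma_n$ is bounded. By (\ref{e:l1}), $n^{-1}\sum_k|h_k|$ is also bounded. Since $p>0$ everywhere, the nondecreasing step function through the points $(Z_k,h_k)$ is bounded at each fixed $z$.

By Helly's theorem, along a further subsequence, this function converges pointwise to a nondecreasing $h$, and $\gamma_n\to\gamma$. Put $\rho=h(Z)-\gamma X$. Since $Z$ is almost surely a continuity point of $h$, the empirical law of $(Z_k,X_k,r_k)$ converges weakly to the law of $(Z,X,\rho)$. Passing to the limit in Lemma \ref{l:score}(a,b) gives
\[
\E\psi(\rho)=\E[\psi(\rho)X]=0,\qquad \E[\rho\psi(\rho)]\le1 .
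\]
In particular, $h(Z)$ is integrable.

Moreover, $\Lambda_n\to\Lambda$, where $\Lambda(z)=\E[\psi(\rho)1\{Z>z\}]\ge0$. The convergence is uniform because $|\Lambda_n(z)-\Lambda_n(z')|\le|F_n(z)-F_n(z')|$. Lemma \ref{l:score}(c) then gives $dh\ge p\,dz/(\Lambda+\epsilon)$ for every $\epsilon>0$. Using (\ref{e:example}) and $\E[\psi(\rho)R]=\E[\psi(\rho)Z]=\int\Lambda$, we find
\[
\E\left[\{\psi(\rho)-\psi(R)\}(\rho-R)\right]\le2-\int\Lambda-\int p\,dh\le\int\left(2p-\Lambda-\frac{p^2}\Lambda\right)\le0 .
\]
Since $\psi$ is strictly increasing, $\rho=R$ almost surely.

The score $\xi$ is square integrable and almost surely continuous. Therefore $\kappa_n\to\E[\psi(R)\xi]/\tau$, which equals $\E\psi'(R)/\tau$ by integration by parts. This limit does not depend on the subsequence. By Lemma \ref{l:power}, the efficiency exists and is at most $\E R^2\,\{\E\psi'(R)\}^2/\tau^2$. As $q$ concentrates at $\pm2x_0$, this bound tends to
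\[
\frac{(2x_0)^2\,(\tfrac12\sech^2x_0)^2}{\tanh^2x_0}=\frac1{4\sinh^4x_0},
\]
because $2x_0=1/\tanh x_0$. \qed

\subsection*{Proof of Corollary \ref{c:did}}

If a function of $Y^{\rm pre}$ has total variation $C$, its oscillations within the $K_n$ groups sum to at most $C$. Each group has at most $2n/K_n$ members, so the squared distance of the function from $V_n$ is at most $2C^2/K_n$. Functions of bounded variation are dense in $L^2$. By the law of large numbers, Assumption \ref{a:cov} therefore holds for every square integrable $v(Y^{\rm pre})$. Apply Theorem \ref{t:probit} with $v=\E[Z\mid Y^{\rm pre}]$, which minimizes (\ref{e:sigma}) among functions of $Y^{\rm pre}$. \qed

\subsection*{Proof of Proposition \ref{p:mw}}

Let $X$ take the values $0,\dots,N$ with probabilities $\pi_0,\dots,\pi_N$. Let $Z=X+U$, where $U$ is independent of $X$ and has a density $q$ on $(0,1)$ with finite Fisher information. The strata do not overlap. Hence $\E\,p(Z)=\sum_j\pi_j^2\int q^2$ and $\E\Var\{F(Z)\mid X\}=\sum_j\pi_j^3/12$. The efficiency is
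\[
12\,\Var(U)\left(\int q^2\right)^2\frac{(\sum_j\pi_j^2)^2}{\sum_j\pi_j^3}.
\]
Take $\pi_1=\dots=\pi_N$. As $N\to\infty$, the last factor tends to $\pi_0$, which can be arbitrarily small. \qed

\subsection*{Proof of Theorem \ref{t:general}}

Identify weight vectors with measures on the grid. By compactness, $K[\mu,\mu]\ge c>0$ for all probability measures $\mu$. With probability tending to one, the same holds for $\hat K$ with $c/2$ in place of $c$. The criterion defining $\hat w$ is then strictly concave and coercive, so $\hat w$ exists and solves (\ref{e:scaling}). Summing (\ref{e:scaling}) gives $\hat K[\hat w,\hat w]=1$, so the total mass of $\hat w$ is at most $\sqrt{2/c}$. Let $w$ be the non-random solution on the same grid with $K$ in place of $\hat K$. It satisfies the same bound.

Treatment replaces each treated post-treatment outcome $y$ by $g^{-1}\{g(y)+\theta/\sqrt n\}$. It transforms $\hat Q_1$ in the same way and leaves $\hat Q_0$ unchanged. So $T_n-\theta/\dot g$ converges weakly to $\mathbb G$ for every $\theta$. We treat the noise and the drift separately.

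\medskip\noindent\emph{Noise.} The two scaling systems give $K[\hat w,w]=\sum_j\nu_j\hat w_j/w_j$ and $\hat K[\hat w,w]=\sum_j\nu_jw_j/\hat w_j$. Since the masses are bounded and $\sup|\hat K-K|\to0$,
\[
K[\hat w-w,\hat w-w]=2-\sum_j\nu_j\left(\frac{\hat w_j}{w_j}+\frac{w_j}{\hat w_j}\right)+o_P(1)\le o_P(1).
\]
Every subsequence has a further subsequence along which $w$ converges weakly to a non-random measure $\mu$, and $(\hat w,\,T_n-\theta/\dot g)$ converges jointly in distribution to some $(\hat\mu,\mathbb G)$. Here $K[\mu,\mu]=1$ and $K[\hat\mu-\mu,\hat\mu-\mu]=0$. By the Cauchy--Schwarz inequality, $\hat\mu-\mu$ integrates every function $K(u,\cdot)$ to zero.

A centered Gaussian process with continuous paths lies almost surely in the uniform closure of the span of these functions.\cite[Theorem 3.6.1]{Bog} So $\int\mathbb G\,d\hat\mu=\int\mathbb G\,d\mu$, which is standard normal. Thus $\int(T_n-\theta/\dot g)\,d\hat w$ converges in distribution to $N(0,1)$. Taking $\theta=0$ proves the statement about the level.

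\medskip\noindent\emph{Drift.} Write $\dot g_j=\dot g(u_j)$. By (\ref{e:scaling}) and the Cauchy--Schwarz inequality for $\hat K$,
\[
\sum_j\frac{\nu_j^2\dot g_j}{\hat w_j}=\hat K[\dot g\nu_n,\hat w]\le\hat K[\dot g\nu_n,\dot g\nu_n]^{1/2}=\sigma_g+o_P(1).
\]
A second application of the Cauchy--Schwarz inequality gives
\[
\left(\sum_j\frac{\hat w_j}{\dot g_j}\right)\left(\sum_j\frac{\nu_j^2\dot g_j}{\hat w_j}\right)\ge\left(\sum_j\nu_j\right)^2=1 .
\]
The drift $\theta\sum_j\hat w_j/\dot g_j$ is therefore at least $\theta/\sigma_g-o_P(1)$. This proves the power bound.

\medskip\noindent\emph{Uniqueness.} On a fixed grid, the limiting vector is $T\sim N(\theta/\dot g,K)$. The points $Q(u_j)$ are distinct, so there is a scale with $\dot g_j=w_j/\nu_j$ for all $j$. For this scale, $1/\dot g=Kw$ and $\sigma_g=1$. By the Neyman--Pearson lemma, the most powerful test of the nominal level rejects when $w^TT>z^*$, and it is unique almost everywhere. Its power is $\Phi(\theta-z^*)$, which is exactly the required power. Any test meeting the requirement must therefore agree with it. \qed

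\end{document}
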